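\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pav}{\overline{\mathbb{P}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\KR}{Kre\u{\i}n--Rutman}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\spanned}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\face}{face}
\DeclareMathOperator{\comp}{comp}

\begin{document}

\title[The Kre\u{\i}n--Rutman Theorem for Random Dynamical Systems]
{Principal Floquet Frames and the Kre\u{\i}n--Rutman Theorem for
Positive Random Dynamical Systems}
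\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper extends the existence part of the \KR\ theorem to random
dynamical systems, with no focusing, irreducibility or strong
positivity assumption. A compact linear cocycle that preserves a total
cone and has a finite top Lyapunov exponent need not have a measurable
invariant positive ray. We show that it always permutes finitely many
linearly independent measurable positive rays of maximal growth. Their
number is at most the multiplicity of the top exponent, and a canonical
cocycle of permutations is the exact obstruction to the existence of
generalized principal Floquet subspaces. This answers a question of
Mierczy\'nski and Shen. The existence statement also holds, with at most
$d$ rays, for nonlinear order preserving homogeneous cocycles on
arbitrary cones in $\RR^d$. For compact nonlinear cocycles that are
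strongly positive on a solid normal cone, one ray suffices. Examples
show that the bound on the number of rays is attained, that the theorems
of Kre\u{\i}n and Bonsall have no random version, and that a strongly
positive compact cocycle with exponent $-\infty$ may have no positive
entire orbit.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the existence of positive eigenvectors for
random dynamical systems that preserve a cone. Both linear and nonlinear
systems are considered.

The \KR\ theorem \cite{KR} says that if a compact linear operator
preserves a total cone and has positive spectral radius, then the
spectral radius is an eigenvalue of the operator and of its adjoint, with
positive eigenvectors. No irreducibility is required. A positive
eigenvector exists also for compact order preserving homogeneous maps
with positive cone spectral radius (see \cite{Bon}, \cite{LN} and the
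references there).

In a random dynamical system the operator is replaced by a family
$f_\omega$ driven by an ergodic transformation $\theta$, and the
logarithm of the spectral radius is replaced by the top Lyapunov
exponent. The eigenvalue problem becomes
\begin{equation}\label{eq-eigen}
f_\omega w(\omega)=r(\omega)\,w(\theta\omega),
\end{equation}
with a measurable positive unit vector $w$ and a measurable scalar
$r>0$. A solution of maximal growth spans what Mierczy\'nski and Shen
\cite{MS1} call a family of generalized principal Floquet subspaces.

Equation \eqref{eq-eigen} was solved for positive matrices by Evstigneev
\cite{Ev} and by Arnold, Gundlach and Demetrius \cite{AGD}.
Mierczy\'nski and Shen solved it in ordered Banach spaces under a
focusing assumption \cite{MS1} and applied their theory to differential
equations \cite{MS2}, \cite{MS3}. A modified focusing assumption is used
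in \cite{MNO}. Rugh \cite{Ru} treated uniformly contracted real and
complex cones, and Lian and Wang \cite{LW} related contracting families
of cones to dominated splittings. Nonlinear maps in finite dimensions
were studied by Evstigneev and Pirogov \cite{EP} and by Babaei,
Evstigneev and Pirogov \cite{BEP}, assuming eventual strict
monotonicity. In each of these works some hypothesis forces distinct
positive directions together. They are thus random versions of Perron's
theorem, or of the part of \cite{KR} that deals with strongly positive
operators.

Without such a hypothesis the classical methods are not available. In
particular, the fixed point theorems of Brouwer and Schauder are false
for random dynamical systems, as Ochs and Oseledets showed \cite{OO}.
Mierczy\'nski and Shen raise in the introduction of \cite{MS1} the
question whether a general positive system has positive entire orbits,
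and whether it has invariant subspaces spanned by positive vectors. For
compact injective systems with a finite top exponent they obtain a
positive entire orbit for almost every $\omega$
\cite[Theorem~3.5]{MS1}. That orbit is chosen separately for each
$\omega$ and does not give a solution of \eqref{eq-eigen}.

The purpose of this paper is to settle the existence problem under the
hypotheses of the classical theorem. The answer is that
\eqref{eq-eigen} can always be solved up to a permutation:
\begin{equation}\label{eq-frame}
f_\omega w_i(\omega)=r_i(\omega)\,w_{\pi_\omega(i)}(\theta\omega),
\qquad i=1,\dots,m,
\end{equation}
with linearly independent positive vectors $w_i$ of maximal growth. We
call such a family a principal Floquet frame. Assuming the usual
integrability and a finite top exponent, we prove the following.
\begin{itemize}
\item[(i)] Every compact, or quasi-compact, linear cocycle that preserves
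a total cone has a frame, with $m$ at most the multiplicity of the top
exponent. For a suitable frame, the permutations $\pi_\omega$ decide
whether generalized principal Floquet subspaces exist
(Theorem~\ref{thm-linear}).
\item[(ii)] Every continuous order preserving homogeneous cocycle on cones
in $\RR^d$ has a frame, with $m\le d$ (Theorem~\ref{thm-nonlinear}).
\item[(iii)] On a solid normal cone of any dimension, a compact strongly
positive nonlinear cocycle has a frame with $m=1$, even if it does not
contract the cone strictly (Theorem~\ref{thm-strong}).
\end{itemize}
Theorem~\ref{thm-sharp} marks the limits of these results. The value
$m=d$ may be unavoidable, and (ii) fails in infinite dimensions. When the
top exponent is $-\infty$, even a strongly positive compact cocycle may
have no positive entire orbit.

For matrices, finite invariant families of subspaces are familiar from
Furstenberg's analysis of invariant measures on projective space
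\cite{Fu}, from Zimmer's reduction to amenable subgroups \cite{Zi}, and
from the Jordan form of Arnold, Cong and Oseledets \cite{ACO}. That work
suggests the shape of (i), but it relies on the linear group, which is
absent in (ii). We use the order instead. The orbit $y_n$ of an interior
vector defines norms with unit balls $[-y_n,y_n]$. Along an orbit of
maximal growth these norms decrease, and they do so subexponentially.
From this we deduce that eigenvectors of different growth types are
linearly independent, even for nonlinear maps. An ergodic invariant
measure on directions of maximal growth therefore splits into finitely
many types. Either each type can be merged into a single ray, by a random
version of Kirk's fixed point argument \cite{Ki}, or there is another such
measure that is negligible in the moving norms compared with the first.
The second alternative can occur only finitely many times in succession.
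Related order gauges are used for a single map by Gaubert and Vigeral
\cite{GV}, and our way of recognizing coboundaries is a variant of the
tightness criterion in \cite{Sch}.

Section~\ref{sec-notions} fixes the notions and assumptions.
Section~\ref{sec-results} contains the definitions and the main results.
Section~\ref{sec-prelim} collects preliminary material, and the proofs
occupy Section~\ref{sec-proofs}.

\section{Standing Notions and Assumptions}\label{sec-notions}

\subsection{Metric Dynamical Systems and Extensions}

Time is discrete throughout, and $\theta$ is an ergodic automorphism of a
Lebesgue probability space $(\Omega,\mathfrak F,\PP)$. Relations between
measurable objects are understood almost everywhere. A family of sets is
measurable if its graph is. We use the measurable projection and
selection theorems \cite[Chapter~III]{CV} without comment.

An {\em extension} is a measure preserving map $T$ of a Lebesgue
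probability space $Y$, together with a factor map onto $(\Omega,\theta)$.
The image of $\eta\in Y$ is always denoted by $\omega$. We write $\PP$
and $\EE$ for probability and expectation on any extension. An invariant
subset of $Y$ of positive measure, with the normalized measure, is again
an extension, because $\theta$ is ergodic.

A {\em finite extension of degree $m$} is the space
$\Sigma=\Omega\times\{1,\dots,m\}$, with the uniform measure on the second
factor and the map $\theta(\omega,i)=(\theta\omega,\pi_\omega(i))$. Here
$\pi_\omega$ is a measurable family of permutations. Points of $\Sigma$
are denoted by $\sigma$.

\subsection{Cones and Positive Cocycles}

Let $X$ be a real separable Banach space. A {\em cone} is a closed convex
set $C\ne\{0\}$, stable under multiplication by nonnegative scalars, with
$C\cap(-C)=\{0\}$. We write $u\le v$ if $v-u\in C$. The cone is {\em
total} if $C-C$ is dense, {\em solid} if it has interior points, and {\em
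normal} if for some $\gamma$ the relation $0\le u\le v$ implies
$\norm u\le\gamma\norm v$. Every cone in $\RR^d$ is normal. For nonzero
$u,v\in C$ put
\[
M(u/v)=\inf\{t\ge0:u\le tv\}\in(0,\infty].
\]
The {\em face} $\face(v)$ consists of all $u\in C$ with $u\le tv$ for some
$t$. The {\em component} $\comp(v)$ consists of all $u\in C$ with
$\face(u)=\face(v)$.

Let $C(\omega)$ be either a fixed cone $X^+\subset X$ or a measurable
family of cones in $X=\RR^d$. Vectors over $\omega$ are ordered by
$C(\omega)$. A {\em positive cocycle} is a jointly measurable family of
continuous maps $f_\omega\colon C(\omega)\to C(\theta\omega)$ such that
\[
f_\omega(tu)=tf_\omega u\quad(t\ge0),\qquad
f_\omega u\le f_\omega v\quad(0\le u\le v).
\]
Additivity is not assumed. We put
$f^n_\omega=f_{\theta^{n-1}\omega}\circ\dots\circ f_\omega$ and omit the
base point when it is clear. The supremum of $\norm{f^n_\omega u}$ over
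unit vectors $u\in C(\omega)$ is denoted by $\norm{f^n_\omega}$.

\subsection{Assumptions}

Each result will use some of the following assumptions.

\medskip\noindent
\textbf{(A1)} (Finite top exponent) {\em $f$ is a positive cocycle,
$\ln^+\norm{f_\omega}$ is integrable, and the almost sure limit
$\lambda=\lim_{n\to\infty}\frac1n\ln\norm{f^n_\omega}$ is not $-\infty$.}

\medskip\noindent
\textbf{(A2)} (Quasi-compact linear cocycle) {\em $X^+$ is a total cone.
The maps $f_\omega$ are the restrictions to $X^+$ of a strongly measurable
family of bounded linear operators $U_\omega$ with
$U_\omega X^+\subset X^+$, the function $\ln^+\norm{U_\omega}$ is
integrable, and}
\[
\lim_{n\to\infty}\tfrac1n\ln\norm{U^n_\omega}_{\mathrm{ic}}
<\lambda_1:=\lim_{n\to\infty}\tfrac1n\ln\norm{U^n_\omega}.
\]

Here $\norm U_{\mathrm{ic}}$ is the infimum of those $\rho$ for which the
image of the unit ball is covered by finitely many balls of radius
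$\rho$. For compact operators the displayed condition says only that
$\lambda_1>-\infty$. Lemma~\ref{lem-cones} shows that (A2) implies (A1)
with $\lambda=\lambda_1$.

\medskip\noindent
\textbf{(A3)} (Compactness and eventual strong positivity) {\em
$C(\omega)=X^+$ is solid and normal. Each $f_\omega$ maps bounded sets to
relatively compact sets and maps $\Int X^+$ into itself. For almost every
$\omega$ and every $u\in X^+$ there is $n$ with
$f^n_\omega u\in\Int X^+\cup\{0\}$.}

\section{Definitions and Main Results}\label{sec-results}

\subsection{Definitions}

In this subsection we assume (A1).

\begin{definition}[Principal eigenvector]
An {\em eigenvector over an extension} $Y$ is a measurable field of unit
vectors $x(\eta)\in C(\omega)$ such that
$f_\omega x(\eta)=r(\eta)x(T\eta)$ with $r(\eta)>0$. The function $r$ is
its {\em multiplier}. The eigenvector is {\em principal} if
$\frac1n\ln\norm{f^n_\omega x(\eta)}\to\lambda$ almost surely.
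\end{definition}

Under (A2), the families of generalized principal Floquet subspaces of
\cite[Definition~3.2]{MS1} are exactly the families of lines spanned by
principal eigenvectors over $\Omega$ itself.

\begin{definition}[Growth type]
Two vectors $u,u'\in C(\omega)$ whose orbits never vanish have the same
{\em growth type}, written $u\approx u'$, if
\[
\lim_{K\to\infty}\limsup_{N\to\infty}\frac1N\,
\#\Bigl\{0\le n<N:\Bigl|\ln\frac{\norm{f^n_\omega u}}
{\norm{f^n_\omega u'}}\Bigr|>K\Bigr\}=0 .
\]
\end{definition}

This is a measurable equivalence relation. It is not affected by positive
scalar factors, and $u\approx u'$ if and only if
$f_\omega u\approx f_\omega u'$.

\begin{definition}[Principal Floquet frame]
Measurable fields $w_1,\dots,w_m$ on $\Omega$, with $m\ge1$, form a {\em
principal Floquet frame} if they are linearly independent at almost every
point and $w(\omega,i)=w_i(\omega)$ is a principal eigenvector over a
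finite extension of degree $m$. In particular \eqref{eq-frame} holds. The
frame is {\em reduced} if the $w_i(\omega)$ have pairwise different growth
types.
\end{definition}

If $\Omega$ is a single point, the members of a frame all have the same
growth type. A reduced frame is then one eigenvector with eigenvalue
$e^\lambda$.

\subsection{Oseledets-type Theorem}

We need the following part of the multiplicative ergodic theorem of
Gonz\'alez-Tokman and Quas \cite{GQ}. The injective case is due to Lian
and Lu \cite{LL}.

\begin{theorem}\label{thm-met}
Assume \textup{(A2)}. There is a measurable splitting
$X=E_1(\omega)\oplus F_1(\omega)$ into closed subspaces, with
$\dim E_1(\omega)$ finite, positive and constant, such that
$U_\omega E_1(\omega)=E_1(\theta\omega)$ and
$U_\omega F_1(\omega)\subset F_1(\theta\omega)$. Moreover,
$\frac1n\ln\norm{U^n_\omega u}$ tends to $\lambda_1$ for nonzero
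$u\in E_1(\omega)$, and has upper limit less than $\lambda_1$ for
$u\in F_1(\omega)$.
\end{theorem}

\subsection{Main results}

We begin with linear systems.

\begin{theorem}[Random \KR\ theorem]\label{thm-linear}
Assume \textup{(A2)}.
\begin{itemize}
\item[(1)] There is a reduced principal Floquet frame $w_1,\dots,w_m$ with
$w_i(\omega)\in E_1(\omega)\cap X^+$. In particular $1\le m\le\dim E_1$.
\item[(2)] The frame can be chosen so that every principal eigenvector over
any extension has, at almost every point, the growth type of exactly one
$w_i(\omega)$. For this choice, an extension $Y$ carries a principal
eigenvector if and only if there is a measurable map
$i\colon Y\to\{1,\dots,m\}$ with
\[
i(T\eta)=\pi_\omega(i(\eta)).
\]
In particular, generalized principal Floquet subspaces exist if and only
if there is such a map on $\Omega$.
\item[(3)] There are $1\le m^*\le\dim E_1$, measurable permutations
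$\pi^*_\omega$, and linearly independent weak$^*$ measurable positive
functionals $w^*_1(\omega),\dots,w^*_{m^*}(\omega)$ vanishing on
$F_1(\omega)$, such that $U_\omega^*w_j^*(\theta\omega)$ is a positive
multiple of $w^*_{\pi^*_\omega(j)}(\omega)$.
\end{itemize}
\end{theorem}

Two frames as in (2) represent the same growth types. The finite
extension in (2) is therefore determined by the cocycle, up to a
measurable relabeling of the fibers.

The next theorem drops linearity. It is the main step in the proof of
Theorem~\ref{thm-linear}.

\begin{theorem}[Random nonlinear Perron--Frobenius theorem]
\label{thm-nonlinear}
Assume \textup{(A1)} and $X=\RR^d$.
\begin{itemize}
\item[(1)] There is a reduced principal Floquet frame over an ergodic finite
extension of degree $m\le d$.
\item[(2)] Principal eigenvectors over a common extension are linearly
independent at almost every point at which their growth types are
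pairwise different.
\item[(3)] If the cone does not depend on $\omega$, and
$f_\omega u\ge\delta(\omega)u$ for all $u\in X^+$ and some
$\delta(\omega)>0$, then $m=1$ in \textup{(1)}.
\end{itemize}
\end{theorem}

Part (3) applies, for instance, to the time-one maps of cooperative linear
differential equations, irreducible or not.

The third theorem allows nonlinear maps in infinite dimensions.

\begin{theorem}[Strongly positive cocycles]\label{thm-strong}
Assume \textup{(A1)} and \textup{(A3)}. Then there is a principal
eigenvector over $\Omega$ with values in $\Int X^+$.
\end{theorem}

No strict monotonicity is required here, and the eigenvector need not be
unique. As an example, let $Q$ be a compact metric space and let
$c_\omega\in C(Q\times Q)$ be measurable with
$\EE\norm{c_\omega}_\infty<\infty$. The maps
$(f_\omega u)(x)=\max_y e^{-c_\omega(y,x)}u(y)$ on $C(Q)^+$ satisfy (A1)
and (A3). Taking logarithms, we obtain a measurable $\phi_\omega\in C(Q)$
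and an integrable $\alpha$ with
\[
\min_{y\in Q}\bigl(\phi_\omega(y)+c_\omega(y,x)\bigr)
=\phi_{\theta\omega}(x)+\alpha(\omega).
\]
Thus the discrete Lax--Oleinik evolution has a stationary solution, modulo
constants, for every such ergodic forcing. The stationary solutions in
\cite{EKMS} and \cite{IK} come from uniqueness of minimizers for
nondegenerate noise.

The last theorem shows that the hypotheses and the bounds are needed.

\begin{theorem}[Sharpness]\label{thm-sharp}
There are cocycles of independent identically distributed maps with the
following properties.
\begin{itemize}
\item[(1)] For each $d$, a cocycle of nonnegative $d\times d$ matrices that
satisfies \textup{(A2)} and has no eigenvector over a finite extension of
degree less than $d$.
\item[(2)] A cocycle of compact additive maps of a total normal cone in
$\ell^2$ that satisfies \textup{(A1)} and has no eigenvector over any
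finite extension.
\item[(3)] A cocycle of compact, injective linear operators on $C[0,1]$, of
norm at most $2$ and mapping $X^+\setminus\{0\}$ into $\Int X^+$, that
almost surely has no nonzero entire orbit in $X^+$.
\end{itemize}
\end{theorem}

The maps in (2) are the adjoints of positive operators on a space of
continuous functions, acting on positive measures. So Kre\u{\i}n's theorem
on eigenmeasures \cite{KR} and Bonsall's theorem on operators that are
compact on the cone \cite{Bon} both fail for random systems, even on
finite extensions. In (3) the top exponent is $-\infty$, by
Theorem~\ref{thm-strong}. The theory of \cite{MS1} allows this value, and
(3) shows that its focusing assumption cannot then be replaced by
compactness and strong positivity.

\section{Preliminaries}\label{sec-prelim}

In this section we assume (A1) wherever a cocycle appears.

\subsection{Convergence on average and growth types}

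For a sequence of events $A_n$ put
\[
\Pav(A_n)=\limsup_{N\to\infty}\frac1N\sum_{n<N}\PP(A_n).
\]
This quantity is subadditive and does not change when the index is
shifted. Random variables $\xi_n$ {\em tend to $0$ on average} if
$\Pav(\abs{\xi_n}>\varepsilon)=0$ for all $\varepsilon>0$. They are {\em
bounded on average} if $\Pav(\abs{\xi_n}>K)\to0$ as $K\to\infty$. A
stationary sequence is bounded on average. The product of a sequence that
is bounded on average and one that tends to $0$ on average tends to $0$ on
average.

Let $x,x'$ be eigenvectors over $Y$ with multipliers $r,r'$. If
$x\approx x'$ almost surely, then $\norm{f^nx}/\norm{f^nx'}$ is bounded on
average, by Fatou's lemma. If $\ln r-\ln r'=h-h\circ T$ on an invariant
set, with $h$ finite and measurable, then $x\approx x'$ on that set, by
Birkhoff's theorem.

\begin{lemma}\label{lem-dom}
Let $x,x'$ be eigenvectors over $Y$, with $x$ principal and
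$x\in\face(x')$. Then $x'$ is principal and $x\approx x'$.
\end{lemma}

\begin{proof}
Put $h=\ln M(x/x')$. Applying $f$ to $x\le e^hx'$ gives
\[
g:=\ln r'-\ln r+h-h\circ T\ge0 .
\]
The Birkhoff averages of $\ln r$ tend to $\lambda$. Those of $\ln r'$ have
a limit that is at most $\lambda$, and $(h-h\circ T^n)/n\to0$ in
probability. So the Birkhoff limit of $g$ is at most $0$, and $g=0$. Both
assertions follow.
\end{proof}

\subsection{Principal measures}

We use the Prohorov and portmanteau theorems for random measures
\cite[Chapters 3 and 4]{Cr} in the following form. Let $Z$ be a Polish
space and let $G\subset Y\times Z$ be measurable with closed fibers. Let
$\mu_N$ be probability measures on $G$ with first marginal $\PP$ and with
tight second marginals. Then a subsequence converges {\em narrowly} to a
probability measure $\mu$ on $G$ with first marginal $\PP$. Along it,
$\int g\,d\mu_N\to\int g\,d\mu$ for every measurable $g$ on $G$ that is
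continuous on fibers and dominated by an integrable function on $Y$. Also
$\limsup\mu_N(G')\le\mu(G')$ for measurable $G'$ with closed fibers.

Write $\hat u=u/\norm u$. For a finite extension $\Sigma$ and a unit vector
$u\in C(\omega)$ with $f_\omega u\ne0$ put
\[
\Theta(\sigma,u)=(\theta\sigma,f_\omega u/\norm{f_\omega u}).
\]
A {\em principal measure over $\Sigma$} is a $\Theta$-invariant probability
measure $\mu$ with first marginal $\PP$ for which $(\sigma,u)\mapsto u$ is
a principal eigenvector. Since $\theta$ is invertible, $\Theta$ carries the
fiber measure $\mu_\sigma$ to $\mu_{\theta\sigma}$. Almost every ergodic
component of a principal measure over $\Omega$ is a principal measure over
$\Omega$.

\begin{lemma}\label{lem-limit}
Suppose that $X=\RR^d$ or that the maps $f_\omega$ are compact. Let
$v(\sigma)\in C(\omega)$ be measurable, put $z_k(\sigma)=f^k_\omega
v(\sigma)$, and assume that $\frac1k\ln\norm{z_k}\to\lambda$ in
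probability. Let $\mu_N$ be the average over $0\le k<N$ of the laws of
$(\theta^k\sigma,\hat z_k(\sigma))$. Then every subsequence of $(\mu_N)$ has
a narrowly convergent subsequence, and every limit is a principal measure.
\end{lemma}

\begin{proof}
For $L>0$ let $g_L(\sigma,u)=\max(\ln\norm{f_\omega u},-L)$. Then
\[
\int g_L\,d\mu_N\ge
\EE\max\Bigl(\frac1N\ln\frac{\norm{z_N}}{\norm{z_0}},-L\Bigr),
\]
so $\liminf\int g_L\,d\mu_N\ge\lambda$. It follows that
\begin{equation}\label{eq-small}
\limsup_{N\to\infty}\mu_N\{\norm{f_\omega u}\le e^{-L}\}
\le\bigl(\EE\ln^+\norm{f_\omega}-\lambda\bigr)/L .
\end{equation}
If $\norm{f_\omega u}>e^{-L}$, then $f_\omega u/\norm{f_\omega u}$ lies in the
closure of the image under $f_\omega$ of the ball of radius $e^L$ in
$C(\omega)$. This random compact set lies in a fixed compact set with
probability as close to $1$ as we wish. Hence the second marginals are
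tight.

Let $\mu$ be a limit. Letting $L\to\infty$ gives
$\int\ln\norm{f_\omega u}\,d\mu\ge\lambda$, so $\Theta$ is defined
$\mu$-almost everywhere. Let $g$ be bounded, measurable and continuous on
fibers. Then $(g\circ\Theta)\min(1,e^L\norm{f_\omega u})$ is continuous on
fibers, and \eqref{eq-small} yields
$\int g\circ\Theta\,d\mu_N\to\int g\circ\Theta\,d\mu$. As
$\int(g\circ\Theta-g)\,d\mu_N=O(1/N)$, the measure $\mu$ is invariant.
Finally, the Birkhoff limit of $\ln\norm{f_\omega u}$ is at most $\lambda$
and has integral at least $\lambda$, so it equals $\lambda$.
\end{proof}

\subsection{Faces and the Hilbert projective metric}\label{sub-faces}

For a cone in $\RR^d$, the set $\face(v)$ is a closed cone with relative
interior $\comp(v)$, and a strict inclusion of faces raises the dimension
\cite[Chapter~1]{LN}. Let $b$ be the barycenter of a probability measure on
the unit vectors of the cone. Then $b\ne0$, and the following hold.
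\begin{itemize}
\item[(B1)] The measure is carried by $\face(b)$. Indeed, $b$ lies in the
relative interior of the convex hull of the support.
\item[(B2)] If $x^1,x^2,\dots$ are independent samples from the measure, then
almost surely $b\in\face(x^1+\dots+x^q)$ for large $q$. Indeed, $b$ is
eventually a linear combination of $x^1,\dots,x^q$.
\end{itemize}

Now let $P$ be a component of a cone in $\RR^d$, or the interior of a solid
normal cone. Let $\ell$ be a bounded positive functional that does not
vanish on $P$. On $B=\{u\in P:\ell(u)=1\}$ the Hilbert metric
\[
d_H(u,v)=\ln\bigl(M(u/v)M(v/u)\bigr)
\]
is continuous with respect to the norm. The closed ball $B(v,t)$ consists
of the $u$ with $\ell(u)=1$ and $\alpha v\le u\le e^t\alpha v$ for some
$\alpha\in[e^{-t},1]$. It is therefore convex, and closed and bounded in
$X$. An order preserving homogeneous map between two such components does
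not increase $d_H$.

\begin{lemma}\label{lem-normal}
If $K\subset B$ is compact and convex with $d_H$-diameter $R>0$, then some
$z\in K$ satisfies $\max_{u\in K}d_H(z,u)<R$.
\end{lemma}

\begin{proof}
Let $(u_j)_{j\ge1}$ be dense in $K$ and put $z=\sum2^{-j}u_j$. Given $u\in K$,
choose $j$ with $d_H(u_j,u)<R$ and write $z=tu_j+(1-t)u'$ with $t=2^{-j}$
and $u'\in K$. The function $M(\cdot/u)$ is convex and $1/M(u/\cdot)$ is
concave. Hence
\begin{align*}
M(z/u)&\le tM(u_j/u)+(1-t)M(u'/u)\\
&<e^R\Bigl(\frac t{M(u/u_j)}+\frac{1-t}{M(u/u')}\Bigr)
\le\frac{e^R}{M(u/z)} .
\end{align*}
So $d_H(z,u)<R$ for every $u\in K$, and the maximum is attained.
\end{proof}

\section{Proofs of Main Results}\label{sec-proofs}

\subsection{Eigenvectors in a component and proof of Theorem
\ref{thm-strong}}

We first turn an invariant measure on a family of components into an
eigenvector. The argument follows Kirk \cite{Ki}.

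\begin{proposition}\label{prop-kirk}
Assume \textup{(A1)}. Let $\Sigma$ be an ergodic finite extension and let
$P(\sigma)$ be a measurable family of components with
$f_\omega P(\sigma)\subset P(\theta\sigma)$. Suppose that $X=\RR^d$, or that
\textup{(A3)} holds and $P(\sigma)=\Int X^+$. If a principal measure $\mu$
over $\Sigma$ gives positive mass to $\{u\in P(\sigma)\}$, then there is an
eigenvector $w$ over $\Sigma$ with $w(\sigma)\in P(\sigma)$.
\end{proposition}

\begin{proof}
Choose functionals $\ell_\sigma$ as in \ref{sub-faces}, with slices
$B_\sigma\subset P(\sigma)$, and put
$g_\sigma u=f_\omega u/\ell_{\theta\sigma}(f_\omega u)$. The map
$g_\sigma\colon B_\sigma\to B_{\theta\sigma}$ does not increase $d_H$. It
maps balls to relatively compact sets, because the denominator is bounded
below on each ball.

A forward invariant set is invariant up to a null set. Conditioning $\mu$
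on such a set preserves invariance and, by ergodicity, the first marginal.
After conditioning and rescaling we may therefore regard $\mu_\sigma$ as a
probability measure on $B_\sigma$ with
$(g_\sigma)_*\mu_\sigma=\mu_{\theta\sigma}$. The sets
$\{z:\mu_\sigma(B(z,t))>1/2\}$ are forward invariant and have diameter at
most $2t$. For large $t$ they have positive mass. Conditioning once more,
we may assume that the support of $\mu_\sigma$ has diameter at most $2t$.
Then
\[
K_0(\sigma)=\{z\in B_\sigma:\mu_\sigma(B(z,2t))=1\}
\]
is forward invariant and nonempty. It is the intersection of the balls of
radius $2t$ centered in the support.

Let $\mathcal K$ be the class of measurable families of nonempty compact
convex sets $K(\sigma)\subset B_\sigma$ with
$g_\sigma K(\sigma)\subset K(\theta\sigma)$. The closed convex hulls
$K_1(\theta\sigma)$ of $g_\sigma K_0(\sigma)$ form a member of $\mathcal K$.
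Fix a dense sequence $(q_j)$ in $X$ and put
\[
I(K)=\EE\sum_{j\ge1}2^{-j}\min\bigl(1,\dist(q_j,K(\sigma))\bigr).
\]
If $K'\subset K$ then $I(K')\ge I(K)$, with equality only if $K'=K$. Choose
inductively $K_{n+1}\subset K_n$ in $\mathcal K$ such that $I(K_{n+1})$ is
within $1/n$ of the supremum of $I$ over the members of $\mathcal K$
contained in $K_n$. Then $K=\bigcap K_n$ is a minimal member of
$\mathcal K$. By minimality, $K(\theta\sigma)$ is the closed convex hull of
$g_\sigma K(\sigma)$.

Let $R(\sigma)=\min_{z\in K(\sigma)}\max_{u\in K(\sigma)}d_H(z,u)$, and let
$K'(\sigma)$ be the nonempty compact convex set of minimizers. If
$z\in K'(\sigma)$, then $B(g_\sigma z,R(\sigma))$ contains
$g_\sigma K(\sigma)$ and hence $K(\theta\sigma)$. Thus
$R\circ\theta\le R$, so $R$ is constant, and then $K'\in\mathcal K$.
Minimality gives $K'=K$, which means that $K(\sigma)$ has diameter $R$. By
Lemma~\ref{lem-normal}, $R=0$. The single point of $K(\sigma)$, normalized,
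is the required eigenvector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-strong}]
Fix $e\in\Int X^+$. Since the cone is solid and normal,
$\norm{f^n_\omega e}/\norm{f^n_\omega}$ stays between two positive
constants. Lemma~\ref{lem-limit} with $v=e$ gives a principal measure $\mu$
over $\Omega$. The orbit of $\mu$-almost every point never vanishes, so by
(A3) it enters $\Int X^+$. By invariance, $\mu$ gives positive mass to the
interior. Proposition~\ref{prop-kirk} provides an eigenvector with values in
$\Int X^+=\comp(e)$, and every vector there has exponent $\lambda$.
\end{proof}

\subsection{Moving norms and proof of Theorem \ref{thm-nonlinear}(2)}

In this subsection and the next, we assume (A1) and $X=\RR^d$. Let
$\gamma(\omega)$ be a normality constant of $C(\omega)$. Choose
$e(\omega)\in C(\omega)$ that dominates all unit vectors of $C(\omega)$, and
put $y_n=f^n_\omega e(\omega)$. Then
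\[
\norm{f^n_\omega}/\gamma(\theta^n\omega)\le\norm{y_n}
\le\norm{e(\omega)}\,\norm{f^n_\omega},
\]
so $\frac1n\ln\norm{y_n}\to\lambda$ in probability. By Lemma~\ref{lem-limit},
ergodic principal measures over $\Omega$ exist.

For a vector $u$ over $\theta^n\omega$ define
\[
\abs u_n=\inf\{t\ge0:-ty_n\le u\le ty_n\}.
\]
The dependence on the starting point $\omega$ is suppressed. This is a norm
on the span of $\face(y_n)$, and it is monotone on $C(\theta^n\omega)$. Since
$f$ is order preserving and homogeneous,
\begin{equation}\label{eq-contract}
\abs{f^ku}_{n+k}\le\abs u_n\qquad(u\in C(\theta^n\omega),\ k\ge0).
\end{equation}
For any field $x$ over an extension we write $x_n=x\circ T^n$. If $x$ is an
eigenvector, then $x_n=f^nx/\norm{f^nx}\in\face(y_n)$. The next lemma says
that along a principal eigenvector \eqref{eq-contract} is nearly an equality
most of the time.

\begin{lemma}\label{lem-slow}
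Let $x$ be a principal eigenvector and put $a_n=\abs{f^nx}_n$. For each fixed
$k$, the sequence $\ln(a_n/a_{n+k})$ tends to $0$ on average.
\end{lemma}

\begin{proof}
By \eqref{eq-contract}, $a_n$ is nonincreasing. Also
$a_n\ge\norm{f^nx}/(\gamma(\theta^n\omega)\norm{y_n})$, so
$\frac1N\ln(a_0/a_N)\to0$ in probability. Now
\[
\frac1N\sum_{n<N}\min\Bigl(1,\ln\frac{a_n}{a_{n+1}}\Bigr)
\le\min\Bigl(1,\frac1N\ln\frac{a_0}{a_N}\Bigr).
\]
Taking expectations proves the case $k=1$, and the general case follows by
summation.
\end{proof}

\begin{lemma}\label{lem-two}
Let $u^1,\dots,u^q$ be measurable fields of nonzero vectors over an extension,
with $\abs{u^i_n}_n<\infty$ for all $i$ and $n$. If they are linearly dependent
on a set of positive measure, then there are $i\ne j$ and $K$ such that
\[
\Pav\bigl(K^{-1}\le\abs{u^i_n}_n/\abs{u^j_n}_n\le K\bigr)>0 .
\]
\end{lemma}

\begin{proof}
There are a constant $L$ and a set $A$ of positive measure on which there is
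a nontrivial relation $\sum\alpha_iu^i=0$ whose nonzero coefficients have
moduli in $[1,L]$. In any norm, the largest term of this sum is at most $q$
times the second largest. So whenever $T^n\eta\in A$, the stated inequalities
hold with $K=qL$ for some pair $i\ne j$. There are finitely many pairs, and
$\Pav$ is subadditive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nonlinear}(2)]
Let $x^1,\dots,x^q$ be principal eigenvectors over $Y$, with multipliers
$r^1,\dots,r^q$. We restrict to the invariant set on which their growth types
are pairwise different, and pass to the natural extension, so that $T$ is
invertible. Suppose that the vectors are dependent with positive probability.
Take $i,j,K$ from Lemma~\ref{lem-two}, and put
\[
D_n=\ln\bigl(\abs{x^i_n}_n/\abs{x^j_n}_n\bigr),\qquad
\varphi=\ln r^i-\ln r^j .
\]
Since $\abs{x^i_n}_n=\abs{f^nx^i}_n/\norm{f^nx^i}$, Lemma~\ref{lem-slow} shows that
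\begin{equation}\label{eq-D}
D_{n+1}-D_n+\varphi\circ T^n\to0\quad\text{on average}.
\end{equation}
Average the laws of $(T^n\eta,D_n)$ on $Y\times[-\infty,\infty]$ over $n<N$. By
the choice of $i,j$, some narrow limit $\mu$ gives positive mass to
$Y\times[-\ln K,\ln K]$. If $g$ is bounded, measurable and continuous on
fibers, then $\sup_t\abs{g(\eta,t+s)-g(\eta,t)}\to0$ as $s\to0$ for each
$\eta$. Together with \eqref{eq-D}, this shows that $\mu$ is invariant under
$(\eta,t)\mapsto(T\eta,t-\varphi(\eta))$.

Thus $\mu_{T\eta}$ is the translate of $\mu_\eta$ by $-\varphi(\eta)$. The set
where $\mu_\eta(\RR)>0$ is invariant and has positive measure. On it, let
$h(\eta)$ be the smallest median of $\mu_\eta$ conditioned on $\RR$. Then
$\varphi=h-h\circ T$, so $x^i\approx x^j$ on this set. This is a contradiction.
\end{proof}

We shall apply this as follows. Let $w$ be a principal eigenvector over a
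finite extension of degree $m$. On the product of $\Omega$ with the symmetric
group, with the map $(\omega,\tau)\mapsto(\theta\omega,\pi_\omega\tau)$, the fields
\begin{equation}\label{eq-order}
x^j(\omega,\tau)=w(\omega,\tau(j)),\qquad j=1,\dots,m,
\end{equation}
are principal eigenvectors. Hence {\em if the vectors $w(\omega,i)$ have pairwise
different growth types, they form a reduced frame, and $m\le d$.}

\subsection{A dichotomy and proof of Theorem \ref{thm-nonlinear}(1), (3)}

Let $b_\nu(\omega)$ denote the barycenter of the fiber $\nu_\omega$ of a
principal measure $\nu$ over $\Omega$. As $\nu_{\theta^n\omega}$ is carried by
$\face(y_n)$, we have $0<\abs{b_\nu(\theta^n\omega)}_n<\infty$. Write
\[
\nu'\prec\nu\quad\text{if}\quad
\abs{b_{\nu'}(\theta^n\omega)}_n\big/\abs{b_\nu(\theta^n\omega)}_n\to0
\ \text{ on average}.
\]

\begin{lemma}\label{lem-minimal}
There is an ergodic principal measure $\nu$ over $\Omega$ such that no ergodic
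principal measure $\nu'$ over $\Omega$ satisfies $\nu'\prec\nu$.
\end{lemma}

\begin{proof}
The relation $\prec$ is transitive. If the lemma were false, there would be a
chain $\nu_{d+1}\prec\dots\prec\nu_1$. Its $d+1$ barycenters are linearly
dependent, and this contradicts Lemma~\ref{lem-two}.
\end{proof}

We now fix an arbitrary ergodic principal measure $\nu$ over $\Omega$ and split
it by growth type.

\begin{lemma}\label{lem-classes}
There are an ergodic finite extension $\Sigma$, of some degree $m$, and
probability measures $\nu_\sigma$ such that
$\nu_\omega=\frac1m\sum_i\nu_{(\omega,i)}$, the map $\Theta$ carries $\nu_\sigma$
to $\nu_{\theta\sigma}$, and $\nu_{(\omega,1)},\dots,\nu_{(\omega,m)}$ are carried by
$m$ different growth types.
\end{lemma}

\begin{proof}
Take $d+1$ independent samples from $\nu_\omega$. They are principal
eigenvectors over the relative product, and they are linearly dependent. By
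Theorem~\ref{thm-nonlinear}(2), two of them almost surely have the same growth
type. So the function $(\omega,x)\mapsto\nu_\omega\{x':x'\approx x\}$ is not zero
$\nu$-almost everywhere. It is $\Theta$-invariant, hence a positive constant.
This constant is $1/m$ for an integer $m$, and $\nu_\omega$ is carried by $m$
types of equal mass. Label them measurably and let $\nu_{(\omega,i)}$ be the
conditional measures. The map $\Theta$ sends the types over $\omega$
bijectively to those over $\theta\omega$, which defines $\pi_\omega$. The
extension $\Sigma$ is a factor of $(\Theta,\nu)$ and is therefore ergodic.
\end{proof}

The face generated by one type need not be invariant, because $f$ is not
additive. We enlarge it as follows. Let $b(\sigma)$ be the barycenter of
$\nu_\sigma$. By (B1) and monotonicity, $\nu_{\theta\sigma}$ is carried by
$\face(fb(\sigma))$, so $b(\theta\sigma)\in\face(fb(\sigma))$. Consequently the
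faces
\[
G_l(\sigma)=\face\bigl(f^lb(\theta^{-l}\sigma)\bigr),\qquad l=0,1,\dots,
\]
increase, and from some $l$ on they equal a face $G(\sigma)$. Let $P(\sigma)$ be
its relative interior. For large $l$ we have
$P(\sigma)=\comp(f^lb(\theta^{-l}\sigma))$. It follows that
\[
fP(\sigma)\subset P(\theta\sigma),\qquad fG(\sigma)\subset G(\theta\sigma),
\qquad\nu_\sigma(G(\sigma))=1 .
\]

Choose $v(\sigma)\in P(\sigma)$ so large that $-v(\sigma)\le u\le v(\sigma)$ for
all unit vectors $u\in\spanned G(\sigma)$. Put
\[
z_k(\sigma)=f^kv(\sigma),\qquad p_n(\sigma)=\abs{v(\theta^n\sigma)}_n,\qquad
s_k(\sigma,x)=\frac{\norm{f^kx}}{\norm{z_k(\sigma)}} .
\]
We regard $s_k$ as a random variable, with $x$ distributed according to
$\nu_\sigma$. The number $p_n$ is finite because $v(\theta^n\sigma)$ lies in the
component of $z_n(\sigma)\in\face(y_n)$. By the choice of $v$,
\begin{equation}\label{eq-p}
\abs u_n\le p_n(\sigma)\norm u\qquad(u\in\spanned G(\theta^n\sigma)).
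\end{equation}
Also $z_k(\sigma)\ge f^kx$ for $\nu_\sigma$-almost every $x$. Hence
$\frac1k\ln\norm{z_k}\to\lambda$ in probability, and Lemma~\ref{lem-limit}
applies to $v$. All the resulting limit measures are carried by the faces
$G(\sigma)$.

Let $Y_q$ be the extension whose points are $(\sigma,x^1,\dots,x^q)$, where the
$x^i$ are independent samples from $\nu_\sigma$. Its map $T$ acts by $\Theta$ in
each coordinate.

\begin{lemma}\label{lem-sample}
For each $\varepsilon>0$ there are integers $q,l$ and a constant $K$ such that
the set $A\subset Y_q$ defined by
\[
v(\theta^l\sigma)\le Kf^l(x^1+\dots+x^q),\qquad\norm{f^l_\omega}\le K
\]
has measure greater than $1-\varepsilon$. Moreover, for each fixed $k\ge0$,
\begin{equation}\label{eq-key}
p_n\le2K^2\sum_{i=1}^q\norm{f^kx^i_n}\,\abs{x^i_{n+k}}_{n+k}
\end{equation}
outside a sequence of events $H_n$ with $\Pav(H_n)\le\varepsilon$.
\end{lemma}

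\begin{proof}
Choose $l$ so that $G_l=G$ with probability close to $1$. Then choose $q$ by
(B2) so that $b(\sigma)\in\face(x^1+\dots+x^q)$ with probability close to $1$.
A large $K$ gives the first assertion.

Let $n\ge l$. Suppose that $T^{n-l}(\sigma,x^1,\dots,x^q)\in A$, and that
$\abs{x^i_{n-l}}_{n-l}\le2\abs{f^{l+k}x^i_{n-l}}_{n+k}$ for all $i$. By
Lemma~\ref{lem-slow}, the events $H_n$ on which this fails satisfy
$\Pav(H_n)\le\varepsilon$. Outside them, \eqref{eq-contract} gives
\[
p_n\le K\sum_i\abs{x^i_{n-l}}_{n-l}\le2K\sum_i\abs{f^{l+k}x^i_{n-l}}_{n+k}.
\]
Since $f^{l+k}x^i_{n-l}=\norm{f^lx^i_{n-l}}\,\norm{f^kx^i_n}\,x^i_{n+k}$, this
proves \eqref{eq-key}.
\end{proof}

The constants $q$ and $K$ in \eqref{eq-key} do not depend on $k$. This is what
makes the second part of the following proposition work.

\begin{proposition}\label{prop-dich}
\begin{itemize}
\item[(1)] If $s_k$ does not tend to $0$ on average, there is a principal
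eigenvector $w$ over $\Sigma$ with $w(\sigma)\approx x$ for $\nu_\sigma$-almost
every $x$. This case always occurs when the maps $f_\omega$ are additive.
\item[(2)] If $s_k$ tends to $0$ on average, there is an ergodic principal
measure $\nu'\prec\nu$ over $\Omega$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Choose $c,\varepsilon>0$ with $\Pav(s_k>c)>3\varepsilon$, and take $q,l,K,A$
from Lemma~\ref{lem-sample}. On $Y_q$ all the $x^i$ have the same growth type,
so the ratios $\norm{f^kx^1}/\norm{f^kx^i}$ are bounded on average. Hence there
is $c'>0$ such that the events
\[
A_k=\{s_k(\sigma,x^i)\ge c'\text{ for all }i\}\cap T^{-k}A
\]
satisfy $\Pav(A_k)>\varepsilon$. On $A_k$, the inequalities $z_k\ge f^kx^i$ give
$\hat z_k\ge c'x^i_k$ for all $i$. Averaging over $i$ and applying $f^l$, we get
\[
f^l\hat z_k\ge\frac{c'}q f^l(x^1_k+\dots+x^q_k)\ge c''v(\theta^{k+l}\sigma),
\qquad c''=\frac{c'}{qK}.
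\]
The set of $(\sigma,u)$ with $u\in G(\sigma)$ and $f^lu\ge c''v(\theta^l\sigma)$
has closed fibers. So some limit measure $\mu$ from Lemma~\ref{lem-limit} gives
it mass at least $\varepsilon$. The map $\Theta^l$ sends this set into
$\{u\in P(\sigma)\}$, which therefore has positive mass.
Proposition~\ref{prop-kirk} gives an eigenvector $w(\sigma)\in P(\sigma)$. Since
$\nu_\sigma$ is carried by $G(\sigma)=\face(w(\sigma))$, Lemma~\ref{lem-dom} on $Y_1$
shows that $w$ has the stated properties.

If $f$ is additive, then on $A$ we have
$z_k(\theta^l\sigma)\le K^2\sum_if^kx^i_l$ for all $k$. Therefore
\[
1\le\gamma(\theta^{k+l}\omega)K^2\sum_is_k(\theta^l\sigma,x^i_l)\quad\text{on }A,
\]
and $s_k$ cannot tend to $0$ on average.

(2) Let $\mathcal H$ be the Hilbert space of square integrable fields
$u(\sigma)\in\spanned G(\sigma)$, and define
\[
J(u)=\limsup_{N\to\infty}\frac1N\sum_{n<N}
\EE\,\frac{\abs{u(\theta^n\sigma)}_n}{p_n(\sigma)} .
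\]
This is a seminorm, and $J(u)\le\EE\norm u$ by \eqref{eq-p}. So $J$ is weakly
lower semicontinuous on $\mathcal H$.

Put $\zeta_k(\sigma)=\hat z_k(\theta^{-k}\sigma)\in G(\sigma)$. Fix $\varepsilon>0$
and apply Lemma~\ref{lem-sample}. By \eqref{eq-contract}, \eqref{eq-key} and
\eqref{eq-p}, outside $H_n$ we have
\[
\abs{\zeta_k(\theta^{n+k}\sigma)}_{n+k}
\le\frac{p_n}{\norm{z_k(\theta^n\sigma)}}
\le2K^2p_{n+k}\sum_{i=1}^qs_k(\theta^n\sigma,x^i_n).
\]
The left side never exceeds $p_{n+k}$. By stationarity,
\[
J(\zeta_k)\le\varepsilon+q\,\EE\min(1,2K^2s_k)\qquad\text{for every }k.
\]
Since $s_k\to0$ on average and $\varepsilon$ is arbitrary,
$J(\frac1N\sum_{k<N}\zeta_k)\to0$.

Let $\mu$ be a limit measure from Lemma~\ref{lem-limit}, and let $b'(\sigma)$ be
the barycenter of $\mu_\sigma$. The field $\frac1N\sum_{k<N}\zeta_k$ is the
barycenter of $\mu_N$. Along the subsequence that defines $\mu$, it converges
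weakly in $\mathcal H$ to $b'$. Hence $J(b')=0$, and so
\begin{equation}\label{eq-null}
\abs{b'(\theta^n\sigma)}_n/p_n(\sigma)\to0\quad\text{on average}.
\end{equation}
By (B1),
$\abs{x^i_n}_n\le M(x^i_n/b_\nu(\theta^n\omega))\,\abs{b_\nu(\theta^n\omega)}_n$,
where the first factor is finite and stationary. So \eqref{eq-key} with $k=0$
shows that $p_n(\sigma)/\abs{b_\nu(\theta^n\omega)}_n$ is bounded on average.

Let $\bar\nu$ be the principal measure over $\Omega$ obtained from $\mu$ by
forgetting the label. Then $b_{\bar\nu}(\omega)=\frac1m\sum_ib'(\omega,i)$, and
\eqref{eq-null} together with the last bound gives $\bar\nu\prec\nu$. By (B1),
almost every ergodic component $\nu'$ of $\bar\nu$ is carried by the faces
$\face(b_{\bar\nu}(\omega))$. For such a component $M(b_{\nu'}/b_{\bar\nu})$ is
finite, and therefore $\nu'\prec\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nonlinear}(1) and (3)]
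(1) Take $\nu$ from Lemma~\ref{lem-minimal}. The second case of
Proposition~\ref{prop-dich} is impossible, so the first gives a principal
eigenvector $w$ over the ergodic extension $\Sigma$. The vectors $w(\omega,i)$
have pairwise different growth types by Lemma~\ref{lem-classes}. As noted after
\eqref{eq-order}, they form a reduced frame and $m\le d$.

(3) The hypothesis gives $\face(w(\sigma))\subset\face(w(\theta\sigma))$. The
dimensions of these two faces have the same distribution, so the faces are
equal. By ergodicity $\face(w(\sigma))$ is constant. Lemma~\ref{lem-dom},
applied to the fields \eqref{eq-order}, shows that all the $w(\omega,i)$ have the
same growth type. Hence $m=1$.
\end{proof}

\subsection{Linear cocycles and proof of Theorem \ref{thm-linear}}

In this subsection we assume (A2) and put $d=\dim E_1$. Let $\Pi_\omega$ be the
projection onto $E_1(\omega)$ along $F_1(\omega)$. Define
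\[
C_1(\omega)=E_1(\omega)\cap X^+,\qquad
C_1^*(\omega)=\{\xi\in E_1(\omega)^*:\xi\circ\Pi_\omega\ge0\text{ on }X^+\}.
\]
Both sets are closed, convex and contain no line; for the second this follows
from totality. The first assertion of the next lemma is proved in
\cite[Theorem~3.5]{MS1} for compact injective cocycles, by essentially the same
argument.

\begin{lemma}\label{lem-cones}
Almost surely $C_1(\omega)\ne\{0\}$ and $C_1^*(\omega)\ne\{0\}$. In particular
\textup{(A1)} holds with $\lambda=\lambda_1$. Every principal eigenvector takes
its values in $C_1(\omega)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm-met}, if $u\notin F_1(\omega)$ then
\begin{equation}\label{eq-attract}
\frac{U^n_\omega u}{\norm{U^n_\omega u}}
-\frac{U^n_\omega\Pi_\omega u}{\norm{U^n_\omega\Pi_\omega u}}\to0 .
\end{equation}
We also use a consequence of Poincar\'e recurrence: a measurable function $h$
vanishes at almost every point at which $h\circ T^n\to0$.

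Since $X^+$ is total, it is not contained in $F_1(\omega)$. Let $h(\omega)$ be
the minimum of $\dist(u,X^+)$ over unit vectors $u\in E_1(\omega)$. By
\eqref{eq-attract}, $h(\theta^n\omega)\to0$. So $h=0$ and
$C_1(\omega)\ne\{0\}$, which gives $\lambda=\lambda_1$. A principal eigenvector
$x$ lies outside $F_1$, and the same reasoning applied to
$\dist(x(\eta),E_1(\omega))$ shows that $x\in E_1$.

Suppose that $C_1^*(\omega)=\{0\}$. Then the convex set $\Pi_\omega X^+$ is dense
in the finite-dimensional space $E_1(\omega)$, and so equals it. In particular
there are $u_\pm\in X^+$ with $\Pi_\omega u_+=-\Pi_\omega u_-\ne0$. Let
$h^*(\omega)$ be the minimum of $\dist(u,X^+)+\dist(-u,X^+)$ over unit vectors
$u\in E_1(\omega)$. By \eqref{eq-attract}, $h^*(\theta^n\omega)\to0$. But $h^*>0$
everywhere, since $X^+\cap(-X^+)=\{0\}$. So such $\omega$ form a null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-linear}]
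Choose a measurable Auerbach basis of $E_1(\omega)$. It identifies $E_1(\omega)$
with $\RR^d$, and the two norms are equivalent with constants that depend only
on $d$. Exponents and growth types are therefore unchanged. The restriction of
$U_\omega$ becomes a matrix $L_\omega$ with $\ln^+\norm{L_\omega}$ integrable. It
defines an additive positive cocycle on the cones $C_1(\omega)$ that satisfies
(A1) with exponent $\lambda_1$.

(1) This follows from Theorem~\ref{thm-nonlinear}(1).

(2) Choose a reduced frame with $m$ as large as possible; its extension need
not be ergodic. Let $x$ be a principal eigenvector over some extension. The
set on which $x$ has the type of none of the $w_i$ is invariant. Suppose that
it has positive measure. The conditional law of $(\omega,x)$ on this set is a
principal measure on the cones $C_1(\omega)$. It has an ergodic component $\nu$
that is principal and is carried by types different from those of the $w_i$.
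Since the cocycle is additive, Proposition~\ref{prop-dich}(1) gives a principal
eigenvector over a finite extension that represents the types of $\nu$. Adjoin
its values to $w_1,\dots,w_m$. All the types remain pairwise different, so we
obtain a larger reduced frame. This is a contradiction.

Thus $x(\eta)\approx w_{i(\eta)}(\omega)$ for a unique index $i(\eta)$. Invariance
of $\approx$ gives $i(T\eta)=\pi_\omega(i(\eta))$. Conversely, for any such map
$i$, the field $w_{i(\eta)}(\omega)$ is a principal eigenvector over $Y$.

(3) The transpose of $L_\omega$ maps $C_1^*(\theta\omega)$ into $C_1^*(\omega)$, and
so defines a positive cocycle over $\theta^{-1}$. All nonzero vectors have
exponent $\lambda_1$ for $L$. By the finite-dimensional Oseledets theorem, all
singular values of $L^n_\omega$ grow at rate $\lambda_1$. The same then holds in
probability for $L^n_{\theta^{-n}\omega}$, so the transposed cocycle satisfies
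(A1). Let $\xi_1,\dots,\xi_{m^*}$ be a frame for it from
Theorem~\ref{thm-nonlinear}(1). The functionals
$w_j^*(\omega)=\xi_j(\omega)\circ\Pi_\omega$ have the required properties.
\end{proof}

\subsection{Examples and proof of Theorem \ref{thm-sharp}}

In all three examples $\theta$ is a Bernoulli shift and $f_\omega$ depends only
on the coordinate $\omega_0$. The first two use the following observation.

\begin{lemma}\label{lem-haar}
Let $\Gamma$ be a compact abelian metrizable group, and let
$\epsilon(\omega)\in\Gamma$ be a Haar distributed function of $\omega_0$. If
$z\colon Y\to\Gamma$ satisfies $z(T\eta)=\epsilon(\omega)z(\eta)$ on an extension,
then the conditional law of $z$ given $\omega$ is Haar measure.
\end{lemma}

\begin{proof}
For a nontrivial character $\chi$ put $h(\omega)=\EE[\chi(z)\mid\omega]$. Then
$h\circ\theta=\chi(\epsilon)h$, so
\[
\EE\abs h^2=\EE\Bigl[(h\circ\theta^n)\,\bar h\prod_{k<n}
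\overline{\chi(\epsilon\circ\theta^k)}\Bigr].
\]
If $h$ is replaced on the right by a function of finitely many coordinates,
the expectation vanishes for large $n$. Approximating $h$ in $L^2$ gives $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
(1) Index the standard basis $e_j$ of $\RR^d$ by $\ZZ/d\ZZ$. Let $\omega_0$
consist of a uniform element $\epsilon$ of this group and $d$ fair signs $\xi_j$,
all independent. Put $U_\omega e_j=\exp(\xi_j)e_{j+\epsilon}$. Let $x$ be an
eigenvector over an extension, and let $\rho$ be the logarithm of the ratio of
its largest and smallest nonzero coordinates. Where $x$ has two positive
coordinates $i\ne j$, we have $\rho\circ T^n\ge\abs{S^{ij}_n}-\rho$. Here
$S^{ij}_n(\omega)$ is a random walk whose steps are differences of two
independent signs. Since $\abs{S^{ij}_n}\to\infty$ in probability and
$\rho\circ T^n$ is stationary, this happens only on a null set. So $x=e_z$ with
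$z\circ T=z+\epsilon$. By Lemma~\ref{lem-haar}, $z$ takes $d$ values over almost
every $\omega$.

(2) Let $\Gamma=\{\pm1\}^{\NN}$, with characters $\chi_0=1,\chi_1,\dots$. Embed the
signed measures on $\Gamma$ in $\ell^2$ by
$\mu\mapsto(2^{-k}\int\chi_k\,d\mu)_{k\ge0}$. The probability measures form a
compact convex set, on which the norm induces the weak$^*$ topology. The
positive measures form a total cone $X^+$. It is normal, because on it the
norm is comparable to the total mass.

Let $\omega_0$ consist of independent Haar distributed $\epsilon,\xi\in\Gamma$.
Define $f_\omega\mu$ as the image under $z\mapsto\epsilon z$ of the measure
\[
\exp\Bigl(\sum_{j\ge1}4^{-j}\xi_jz_j\Bigr)\mu(dz).
\]
These maps are additive, continuous and compact on $X^+$. They change the
total mass by a factor in $[e^{-1/3},e^{1/3}]$, so (A1) holds. After $n$ steps
the accumulated weight at $z$ is $\exp(\sum_j4^{-j}S^j_nz_j)$, where the
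$S^j_n(\omega)$ are independent simple random walks.

Let $\mu$ be an eigenvector over a finite extension, which we may take to be
ergodic. If $\mu$ is not a point mass, let $j$ be the first index for which
$z_j$ is not $\mu$-almost surely constant. This index is invariant, hence
constant. Put $\rho=\abs{\ln(\mu\{z_j=1\}/\mu\{z_j=-1\})}<\infty$. Then
\[
\rho\circ T^n+\rho\ge2\cdot4^{-j}W_n,\qquad
W_n=\abs{S^j_n}-\sum_{i\ge1}4^{-i}\abs{S^{j+i}_n}.
\]
We have $\EE W_n=\frac23\EE\abs{S^1_n}\ge c\sqrt n$ for some $c>0$, and
$\EE W_n^2\le2n$. So $\PP(W_n\ge c\sqrt n/2)\ge c^2/8$, which contradicts the
stationarity of $\rho\circ T^n$. Thus $\mu$ is a point mass at a point $z$ with
$z\circ T=\epsilon z$. By Lemma~\ref{lem-haar} the law of $z$ given $\omega$ has no
atoms. This is impossible on a finite extension.

(3) For $0<\delta\le1/4$ let $g_\delta$ equal $1$ on $[0,\delta]$, equal
$e^{-1/\delta}$ on $[2\delta,1]$, and be affine in between. Define
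\[
(V_\delta u)(x)=\int_0^1\kappa_\delta(x,y)u(y)\,dy,\qquad
\kappa_\delta(x,y)=g_\delta(x)\bigl(\mathbf 1_{\{x\le y\}}+e^{-1/y}\bigr).
\]
The operator $V_\delta$ is compact and strongly positive on $C[0,1]$, with norm
at most $2$. It is injective, since the derivative of $V_\delta u/g_\delta$ is
$-u$. Let the $\omega_n$ be uniform on $(0,1]$, put $\delta_n=\omega_n^4/4$, and
let $U_\omega=V_{\delta_0}$. By the Borel--Cantelli lemma, almost surely
$\min_{1\le k\le n}\delta_{-k}\le n^{-2}$ for all large $n$.

Fix such an $\omega$ and let $u_j\ge0$, $j\in\ZZ$, satisfy
$u_{j+1}=V_{\delta_j}u_j$. For a large $n$ choose $k\le n$ at which the minimum
is attained, and put $\delta=\delta_{-k}$. Then
\[
u_0=\int_0^1h_y\,u_{-k}(y)\,dy,\qquad
h_y=V_{\delta_{-1}}\cdots V_{\delta_{-k+1}}\kappa_\delta(\cdot,y).
\]
Fix $y>0$ and let $s=\min(y,\delta)\le n^{-2}$. We have
$\kappa_\delta(\cdot,y)\ge\mathbf 1_{[0,s]}$, and all the later factors $g$ equal
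$1$ on $[0,s]$. Hence
\[
h_y(0)\ge s^{k-1}/(k-1)!\ge(s/n)^n .
\]
For an upper bound, start from $\kappa_\delta(\cdot,y)$ and apply the first $j-1$
operators. The result is at most $2^j$ everywhere. Let $\beta_j$ be its supremum
on $(2s,1]$. Then $\beta_1\le2e^{-1/s}$ and
$\beta_{j+1}\le2\beta_j+2^je^{-1/(2s)}$, so $\beta_j\le4^je^{-1/(2s)}$. Using
$n\le s^{-1/2}$, we obtain
\[
\frac{h_y(1)}{h_y(0)}\le\Bigl(\frac{4n}s\Bigr)^ne^{-1/(2s)}
\le\exp\Bigl(s^{-1/2}\ln(4s^{-3/2})-\frac1{2s}\Bigr).
\]
The right side tends to $0$ as $n\to\infty$, uniformly in $s\le n^{-2}$.
Integrating against $u_{-k}$ gives $u_0(1)\le o(1)u_0(0)$, so $u_0(1)=0$. By
strong positivity $u_j=0$ for all $j<0$, and hence for all $j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACO} L. Arnold, N. D. Cong and V. I. Oseledets, \emph{Jordan normal
form for linear cocycles}, Random Oper. Stochastic Equations \textbf{7} (1999),
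303--358.

\bibitem{AGD} L. Arnold, V. M. Gundlach and L. Demetrius, \emph{Evolutionary
formalism for products of positive random matrices}, Ann. Appl. Probab.
\textbf{4} (1994), 859--901.

\bibitem{BEP} E. Babaei, I. V. Evstigneev and S. A. Pirogov, \emph{Stochastic
fixed points and nonlinear Perron--Frobenius theorem}, Proc. Amer. Math. Soc.
\textbf{146} (2018), 4315--4330; arXiv:1611.03023.

\bibitem{Bon} F. F. Bonsall, \emph{Linear operators in complete positive
cones}, Proc. London Math. Soc. (3) \textbf{8} (1958), 53--75.

\bibitem{CV} C. Castaing and M. Valadier, \emph{Convex Analysis and Measurable
Multifunctions}, Lecture Notes in Math. 580, Springer, 1977.

\bibitem{Cr} H. Crauel, \emph{Random Probability Measures on Polish Spaces},
Taylor \& Francis, 2002.

\bibitem{EKMS} W. E, K. Khanin, A. Mazel and Ya. Sinai, \emph{Invariant measures
for Burgers equation with stochastic forcing}, Ann. of Math. (2) \textbf{151}
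(2000), 877--960.

\bibitem{Ev} I. V. Evstigneev, \emph{Positive matrix-valued cocycles over
dynamical systems}, Uspekhi Mat. Nauk \textbf{29} (1974), 219--220.

\bibitem{EP} I. V. Evstigneev and S. A. Pirogov, \emph{Stochastic nonlinear
Perron--Frobenius theorem}, Positivity \textbf{14} (2010), 43--57.

\bibitem{Fu} H. Furstenberg, \emph{Noncommuting random products}, Trans. Amer.
Math. Soc. \textbf{108} (1963), 377--428.

\bibitem{GV} S. Gaubert and G. Vigeral, \emph{A maximin characterisation of the
escape rate of non-expansive mappings in metrically convex spaces}, Math. Proc.
Cambridge Philos. Soc. \textbf{152} (2012), 341--363.

\bibitem{GQ} C. Gonz\'alez-Tokman and A. Quas, \emph{A semi-invertible operator
Oseledets theorem}, Ergodic Theory Dynam. Systems \textbf{34} (2014),
1230--1272.

\bibitem{IK} R. Iturriaga and K. Khanin, \emph{Burgers turbulence and random
Lagrangian systems}, Comm. Math. Phys. \textbf{232} (2003), 377--428.

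\bibitem{Ki} W. A. Kirk, \emph{A fixed point theorem for mappings which do not
increase distances}, Amer. Math. Monthly \textbf{72} (1965), 1004--1006.

\bibitem{KR} M. G. Kre\u{\i}n and M. A. Rutman, \emph{Linear operators leaving
invariant a cone in a Banach space}, Uspekhi Mat. Nauk \textbf{3} (1948), no.~1,
3--95.

\bibitem{LN} B. Lemmens and R. Nussbaum, \emph{Nonlinear Perron--Frobenius
Theory}, Cambridge Univ. Press, 2012.

\bibitem{LL} Z. Lian and K. Lu, \emph{Lyapunov exponents and invariant manifolds
for random dynamical systems in a Banach space}, Mem. Amer. Math. Soc.
\textbf{206} (2010), no.~967.

\bibitem{LW} Z. Lian and Y. Wang, \emph{On random linear dynamical systems in a
Banach space. I. Multiplicative ergodic theorem and Krein--Rutman type
theorems}, Adv. Math. \textbf{312} (2017), 374--424; arXiv:1507.00427.

\bibitem{MNO} J. Mierczy\'nski, S. Novo and R. Obaya, \emph{Principal Floquet
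subspaces and exponential separations of type II with applications to random
delay differential equations}, Discrete Contin. Dyn. Syst. \textbf{38} (2018),
6163--6193.

\bibitem{MS1} J. Mierczy\'nski and W. Shen, \emph{Principal Lyapunov exponents
and principal Floquet spaces of positive random dynamical systems. I. General
theory}, Trans. Amer. Math. Soc. \textbf{365} (2013), 5329--5365;
arXiv:1209.3475.

\bibitem{MS2} J. Mierczy\'nski and W. Shen, \emph{Principal Lyapunov exponents
and principal Floquet spaces of positive random dynamical systems. II.
Finite-dimensional systems}, J. Math. Anal. Appl. \textbf{404} (2013), 438--458.

\bibitem{MS3} J. Mierczy\'nski and W. Shen, \emph{Principal Lyapunov exponents
and principal Floquet spaces of positive random dynamical systems. III.
Parabolic equations and delay systems}, J. Dynam. Differential Equations
\textbf{28} (2016), 1039--1079.

\bibitem{OO} G. Ochs and V. I. Oseledets, \emph{Topological fixed point theorems
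do not hold for random dynamical systems}, J. Dynam. Differential Equations
\textbf{11} (1999), 583--593.

\bibitem{Ru} H. H. Rugh, \emph{Cones and gauges in complex spaces: spectral gaps
and complex Perron--Frobenius theory}, Ann. of Math. (2) \textbf{171} (2010),
1707--1752.

\bibitem{Sch} K. Schmidt, \emph{Cocycles on Ergodic Transformation Groups},
Macmillan Company of India, 1977.

\bibitem{Zi} R. J. Zimmer, \emph{Ergodic Theory and Semisimple Groups},
Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
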